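\documentclass{article}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm]{geometry}
\usepackage{amsmath, amssymb, mathtools, amsthm, bbm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbbm{1}}

\title{Confirmatory adaptive designs for clinical trials with multiple time-to-event outcomes without the Markov assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Danzer et al.\ showed that interim decisions in a randomised trial may use all data on several time-to-event endpoints if the disease follows a Markov multi-state model. We remove the Markov assumption. When the log-rank statistics are stratified by a slowly refined summary of each patient's history, they approach a martingale with respect to all accumulated data. This holds for every multi-state process that has transition intensities, with no smoothness or moment condition, and uniformly over data-dependent enrolment rules and analysis dates. No local power is lost if the process happens to be Markovian.\\
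The approximation comes with a finite-sample bound whose rate over H\"older classes is minimax up to a logarithm. We also prove that one cannot ask for more: no efficient procedure keeps its level uniformly over all non-Markov laws.
\end{abstract}

\textbf{Keywords:} adaptive design, clinical trial, log-rank test, non-Markov multi-state model, survival analysis

\section{Introduction}
Adaptive survival trials \cite{SM01,Wassmer06} rest on the approximation of the log-rank statistic by a martingale in calendar time \cite{Tsiatis81,SS83}. Bauer and Posch \cite{BP04} observed that the level can be violated if an interim decision uses further information on patients who are still at risk, such as their progression status. Patient-wise separation \cite{Jenkins11,Irle12} avoids this but may ignore observed events. The worst-case adjustment of \cite{Magirr16} uses all events but is conservative. Categorical surrogates can be handled nonparametrically \cite{BBB18}.

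For several endpoints, Danzer, Faldum, Simon, Hero and Schmidt \cite{Danzer23} stratify the log-rank statistics by the current state of a multi-state model. Their main theorem says that, in a Markov model, the resulting vector is asymptotically a Gaussian martingale for the information on all endpoints. They name non-Markov models as a topic for further work. The later adaptive tests of Schmidt and Danzer \cite{SD25} for marginal distributions also assume the Markov property. Without it, the joint law of sequentially computed statistics is available \cite{Lin91,DRBS25}, and linear combinations with independent increments can be formed \cite{TD25}. These results yield group sequential tests. They do not make the next increment independent of the \emph{whole} interim data, which is what an arbitrary adaptation requires.

We prove the conclusion of \cite{Danzer23} assuming only that the events have intensities, which may depend on the past in any way. The key is randomisation. Prognostic differences left within a stratum enter the statistic with independent centred signs. They are therefore harmless as soon as they tend to zero, however slowly. History-dependent intensities have been treated by double machine learning in \cite{CPH23}, on a single time scale and under conditions on estimation rates. We need no such conditions, and we allow staggered entry that depends on the unblinded data. Martingale arguments along the order of entry, which we also use, appear in \cite{LXY13} for the Cox model.

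Section \ref{sec:example} explains the method for progression-free survival (PFS) and overall survival (OS). Sections \ref{sec:framework} and \ref{sec:process} give the general setting and the main theorems, and Section \ref{sec:designs} derives adaptive tests. Section \ref{sec:sharp} contains lower bounds. After the discussion, an Appendix gives all proofs.

\section{Main example: PFS \& OS}\label{sec:example}
Consider the illness-death model with initial state $0$, progression $1$ and death $2$. At time $s$ after entry, its intensities are $\lambda^{01}(s)$, $\lambda^{02}(s)$ and $\lambda^{12}(s\mid v)$, where $v$ is the time of progression. The Markov property says that $v$ plays no role. If it does play a role, stratifying by state is not enough.

\begin{example}\label{ex:fail}
Let all patients enter at time $0$, and let both groups have
\[
\lambda^{01}=\one_{(0,1]},\qquad \lambda^{02}=0,\qquad \lambda^{12}(s\mid v)=\one_{(1,3]}(s)+\one_{(2,3]}(s)\one_{\{v\le 1/2\}}.
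\]
At time $1$, schedule the final analysis for time $3$ if the treatment group has less than its expected share of the progressions with $v\le 1/2$, and for time $2$ otherwise. Then the one-sided OS test stratified by state has a limiting type I error above its nominal level (see Appendix A.3).
\end{example}

The remedy is as follows. Divide the time axis into $J$ equal cells $(s_j,s_{j+1}]$. During the cell $(s_j,s_{j+1}]$, patients who were in state $0$ at $s_j$ form one stratum. Those who had progressed by $s_j$ are grouped by the cell in which they progressed. Let $U^{\mathrm{OS}}$ be the ordinary log-rank statistic with these time-dependent strata, and let $U^{\mathrm{PFS}}$ be the unstratified one.

Suppose that $J=J_n$ increases to infinity through powers of two and that $J_n^2\log^3n=o(n)$. Our results show that $(U^{\mathrm{PFS}},U^{\mathrm{OS}})$ can then be used in an adaptive design just as in \cite{Danzer23}, whatever the three intensities are.

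\section{General framework}\label{sec:framework}
Calendar time $t$ and trial time $s$ range over $[0,L]$. The \emph{record} of a patient is a c\`adl\`ag process $W$ with values in a Euclidean space. It contains the observed state $X(s)\in\{0,\dots,l\}$, with $X(0)=0$, and the indicator of dropout. It may also contain baseline covariates and longitudinal markers. Let $(\mathcal G_s)$ be the usual augmentation of its natural filtration.

An endpoint is the first hitting time $T^E$ of a set $E\subset\{1,\dots,l\}$. With $\tilde C$ the time of dropout, put
\[
N^E(s)\coloneqq\one_{\{T^E\le s\wedge\tilde C\}},\qquad Y^E(s)\coloneqq\one_{\{s\le T^E\wedge\tilde C\}}.
\]
We consider endpoints $E_1,\dots,E_d$. The only assumption on the law of $W$ is the following.
\begin{itemize}
\item[(I)] For each endpoint $E$ there is a predictable process $\lambda^E\ge0$, vanishing where $Y^E=0$, such that $M^E\coloneqq N^E-\int_0^{\cdot}\lambda^E(s)\,ds$ is a $(\mathcal G_s)$-martingale.
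\end{itemize}
Counting processes and martingales are set to zero at negative times.

There are $n\ge2$ candidates with records $W_1,\dots,W_n$. Their treatment indicators $Z_1,\dots,Z_n$ are independent Bernoulli($p$) variables with $0<p<1$, and we write $\zeta_a\coloneqq Z_a-p$. The null hypothesis is
\[
H_0\colon\quad W_1,\dots,W_n\text{ are i.i.d.\ and independent of }Z_1,\dots,Z_n.
\]
Dropout may thus depend on the course of the disease, but not on the treatment. We work under $H_0$ unless stated otherwise.

Let $\eta$ be external information, independent of all records and treatment indicators. It includes the arrival times $0\le r_1\le\dots\le r_n$ of the candidates, which are arbitrary. A \emph{design} consists of these times and of enrolment decisions $I_a\in\{0,1\}$. The decision $I_a$ may be any measurable function of $\eta$ and of
\[
Z_b,\quad (W_b(s))_{s\le r_a-r_b},\qquad b<a.
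\]
So recruitment can be stopped, paused, thinned or extended at any moment on the basis of unblinded data. The setting of \cite{Danzer23} has i.i.d.\ arrivals and $I_a=1$.

The calendar filtration $(\mathcal F_t)$ is the usual augmentation of the filtration generated by $\eta$, by the $Z_a$ with $r_a\le t$, and by the $W_a(s)$ with $r_a+s\le t$. Our target is
\begin{equation}\label{eq:u}
u^E(t)\coloneqq\frac1{\sqrt n}\sum_{a=1}^nI_a\zeta_aM_a^E(t-r_a).
\end{equation}
It is an $(\mathcal F_t)$-martingale, because the candidates are independent and $I_a\zeta_a$ is $\mathcal F_{r_a}$-measurable. It cannot be computed, since $\lambda^E$ is unknown.

\section{The history-stratified process and its asymptotics}\label{sec:process}
Fix one endpoint and drop the superscript $E$. A \emph{stratification} is a predictable process $S$ with values in $\{0,\dots,K\}$ such that $S(s)=0$ exactly when $Y(s)=0$. The stratified log-rank process is
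\begin{equation}\label{eq:U}
U(t)\coloneqq\frac1{\sqrt n}\sum_{a=1}^nI_a\int_0^{t-r_a}\bigl(Z_a-\bar Z_a(t,s)\bigr)\,dN_a(s).
\end{equation}
Here $\bar Z_a(t,s)$ is the proportion of treated patients among the enrolled candidates $b$ with $r_b+s\le t$ and $S_b(s)=S_a(s)$. With the convention $0/0=0$, define
\[
\pi_k(s)\coloneqq\PP[S(s)=k],\qquad \bar\lambda_k(s)\coloneqq\E[\lambda(s)\mid S(s)=k],\qquad \bar\lambda(s)\coloneqq\bar\lambda_{S(s)}(s).
\]
Put $\bar A\coloneqq\int_0^\cdot\bar\lambda(s)\,ds$ and $\bar M\coloneqq N-\bar A$. Let $\bar u$ be \eqref{eq:u} with $\bar M$ in place of $M$.

We call $S$ \emph{admissible} if $\bar M$ is a martingale in some subfiltration $(\mathcal H_s)$ of $(\mathcal G_s)$ in which $S$ is predictable. The two quantities
\[
\varepsilon\coloneqq\Bigl(\E\Bigl[\Bigl(\int_0^L|\lambda-\bar\lambda|\,ds\Bigr)^2\Bigr]\Bigr)^{1/2},\qquad
\kappa\coloneqq\sum_{k=1}^K\int_0^L\bar\lambda_k(s)\min\{1,n\pi_k(s)\}\,ds
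\]
measure the heterogeneity left within the strata and their effective number. Throughout, $C$ denotes absolute constants.

\begin{thm}\label{thm:bound}
For every law satisfying (I), every admissible stratification and every design,
\[
\E\sup_{t\le L}|U(t)-\bar u(t)|\le C\,\frac{(1+\sqrt\kappa)\log n}{\sqrt n}
\qquad\text{and}\qquad
\E\sup_{t\le L}|\bar u(t)-u(t)|\le C\varepsilon .
\]
\end{thm}

We next describe strata that are admissible under every law. Take a grid $0=s_0<\dots<s_J=L$ and finite partitions $\Pi_0,\dots,\Pi_{J-1}$. Each $\Pi_j$ classifies the paths $(W(s))_{s\le s_j}$ and refines $\Pi_{j-1}$. For $s\in(s_j,s_{j+1}]$, a patient at risk belongs to the stratum given by $j$ and by the patient's class in $\Pi_j$. We call this a \emph{history stratification}. Its size $K$ is the total number of strata that can be occupied.

A sequence of history stratifications is \emph{exhaustive} if two conditions hold. The grids increase to a dense set. For each grid point $s<L$, the partitions attached to $s$ become finer and together generate $\sigma(W(s'):s'\le s)$.

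Such sequences can be chosen without knowing the law. At level $\ell$, take the grid $L2^{-\ell}\{0,\dots,2^\ell\}$. Record the coordinates of $W$ at the past grid points, truncated to $[-\ell,\ell]$ and rounded down to multiples of $2^{-\ell}$. Letting $\ell=\ell_n$ increase slowly enough makes $K_n$ grow as slowly as desired. The strata of Section \ref{sec:example} have $K=J(J+1)/2$.

\begin{thm}\label{thm:main}
Every history stratification is admissible under every law satisfying (I), and it has $\kappa\le K(1+\log n)$. For an exhaustive sequence with $K_n\log^3n=o(n)$ and every law satisfying (I),
\[
\sup_{\text{designs}}\ \E\sup_{t\le L}|U(t)-u(t)|\to0\qquad(n\to\infty).
\]
\end{thm}

Apart from the logarithms, the growth condition cannot be relaxed. If a baseline covariate is split into about $n$ equiprobable classes, a positive fraction of the patients are alone in their stratum. They contribute to $u$ but not to $U$. This cost of small strata is well known \cite{ST87}.

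Theorem \ref{thm:bound} also covers the Markov case and shows that the finer strata cost nothing there.

\begin{cor}\label{cor:markov}
Let the record consist of a Markov multi-state process with integrable intensities, observed up to an independent dropout time. Let $U^{\mathrm M}$ be the state-stratified statistic of \cite{Danzer23}. Then $\E\sup_t|U^{\mathrm M}(t)-u(t)|=O(n^{-1/2}\log n)$, uniformly over designs. For $U$ as in Theorem \ref{thm:main},
\[
\sup_{t\le L}|U(t)-U^{\mathrm M}(t)|\to0
\]
in probability, under $H_0$ and under every contiguous sequence of alternatives.
\end{cor}

\section{Group sequential and adaptive designs}\label{sec:designs}
Let $\mathbf U\coloneqq(U^{E_1},\dots,U^{E_d})$, where each component has its own stratification, and define $\mathbf u$ likewise. Let $N^{bc}$ count the simultaneous jumps of $N^{E_b}$ and $N^{E_c}$, so that $N^{cc}=N^{E_c}$. The covariance is estimated by the matrix $\hat{\mathbf V}$ with entries
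\[
\hat V^{bc}(t)\coloneqq\frac{p(1-p)}n\sum_{a=1}^nI_aN_a^{bc}(t-r_a).
\]
A stage of the trial runs between two $(\mathcal F_t)$-stopping times $\sigma\le\tau\le L$, which may depend on $n$. We write $\Delta$ for increments from $\sigma$ to $\tau$. As in any combination test, the size of a stage has to be settled when the stage begins.
\begin{itemize}
\item[(D)] There are a constant $\gamma>0$ and $\mathcal F_\sigma$-measurable symmetric matrices $\Gamma$, with eigenvalues at least $\gamma$, such that $\Delta\hat{\mathbf V}-\Gamma\to0$ in probability.
\end{itemize}
The eigenvalue bound plays the role of the invertibility condition in \cite{Danzer23}. The convergence holds with $\Gamma=\E[\Delta\hat{\mathbf V}\mid\mathcal F_\sigma]$ if $\tau$ and the enrolment during the stage are decided at $\sigma$ (see Appendix A.2). For $d=1$, it also holds if the stage ends after a number of events that is chosen at $\sigma$ and is reached with probability tending to one.

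\begin{cor}\label{cor:test}
Assume (I) and (D), and choose the strata as in Theorem \ref{thm:main}. Put $\boldsymbol\xi\coloneqq(\Delta\hat{\mathbf V})^{-1/2}\Delta\mathbf U$. For every Borel set $H\subset\mathbb R^d$ whose boundary has Lebesgue measure zero,
\[
\PP[\boldsymbol\xi\in H\mid\mathcal F_\sigma]\to\mathcal N(0,\mathbf 1_d)(H)\quad\text{in probability}.
\]
In particular, the stagewise $p$-value $\hat p\coloneqq1-F_{\chi^2_d}(|\boldsymbol\xi|^2)$ satisfies
\[
\sup_{0\le x\le1}\bigl|\PP[\hat p\le x\mid\mathcal F_\sigma]-x\bigr|\to0\quad\text{in probability}.
\]
The same is true along any sequence of laws and admissible stratifications for which the bounds of Theorem \ref{thm:bound} tend to zero.
\end{cor}

If the trial may have stopped earlier, (D) and the conclusion are read on the $\mathcal F_\sigma$-event that it continues. The usual adaptive tests follow. For example, consider two stages and a monotone conditional error function $\alpha_2$ with $\alpha_1+\int_{\alpha_1}^1\alpha_2(x)\,dx=\alpha$. Conditioning on the interim data gives
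\[
\PP[\hat p_1\le\alpha_1]+\PP[\hat p_1>\alpha_1,\ \hat p_2\le\alpha_2(\hat p_1)]\to\alpha ,
\]
however the second stage was chosen from these data.

A small modification also allows the allocation ratio to be adapted. Let $Z_a=\one_{\{\upsilon_a\le p_a\}}$, where the $\upsilon_a$ are uniform variables independent of each other, of $\eta$ and of the records. The probability $p_a$ may depend on the same information as $I_a$. Put $\zeta_a=Z_a-p_a$ in \eqref{eq:u}, and give the $a$th term of $\hat{\mathbf V}$ the factor $p_a(1-p_a)$ instead of $p(1-p)$. Let $d\hat\Lambda_a(s)$ be the Nelson--Aalen increment among the enrolled candidates $b\le a$ in stratum $S_a(s)$, and let it be zero if $S_a(s)=0$. Define
\[
U'(t)\coloneqq\frac1{\sqrt n}\sum_{a=1}^nI_a\zeta_a\int_0^{t-r_a}(dN_a-d\hat\Lambda_a).
\]

\begin{cor}\label{cor:alloc}
Under adaptive allocation, Theorem \ref{thm:bound} holds for $U'$ with $1+\sqrt\kappa$ replaced by $\log n+\sqrt\kappa$. Theorem \ref{thm:main} and Corollary \ref{cor:test} hold for $U'$ as well.
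\end{cor}

\section{Sharpness of the results}\label{sec:sharp}
In this section the record is an illness-death process without dropout, $L=3$, and $U$ and $u$ refer to OS.

\subsection{The rate of approximation}
For $0<\beta\le1$, let $\mathcal P_\beta$ be the class of laws with intensities at most $2$ and
\[
|\lambda^{12}(s\mid v)-\lambda^{12}(s\mid v')|\le|v-v'|^\beta .
\]

\begin{thm}\label{thm:rate}
Use the strata of Section \ref{sec:example} with $J=\lceil(n/\log^2n)^{1/(2\beta+1)}\rceil$ cells. Then, for every design,
\[
\sup_{P\in\mathcal P_\beta}\E\sup_{t\le 3}|U(t)-u(t)|\le C\Bigl(\frac{\log^2n}n\Bigr)^{\beta/(2\beta+1)}.
\]
Conversely, let all candidates be enrolled at time $0$. Then every statistic $\hat U$ satisfies
\[
\sup_{P\in\mathcal P_\beta}\E|\hat U-u(3)|\ge c\,n^{-\beta/(2\beta+1)},
\]
where $c>0$ depends only on $p$.
\end{thm}

\subsection{Uniformity over all laws is impossible}
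By Theorem \ref{thm:rate} and Corollary \ref{cor:test}, the asymptotic level is kept uniformly over each $\mathcal P_\beta$. Theorem \ref{thm:main}, in contrast, concerns each law separately. One would like an efficient test that is valid uniformly over all laws, or even in finite samples. We show that there is none.

Enrol all candidates at time $0$. At time $1$, one of the dates $1<\theta_1<\dots<\theta_m\le3$ is selected. At the selected date $\theta_j$, a test $\varphi_j\in[0,1]$ is applied to the data available then. For a class $\mathcal P$ of laws, let $\alpha_n^*(\mathcal P)$ be the supremum of the type I error over $\mathcal P$ and over all $\mathcal F_1$-measurable selection rules.

Let $P$ be a Markov law under which nobody dies before progression or before time $1$, and suppose that $\sigma_j^2\coloneqq p(1-p)P[T^{\mathrm{OS}}\le\theta_j]>0$. Consider the alternative that multiplies $\lambda^{12}$ by $1-\zeta_a/\sqrt n$ for patient $a$. We call $\varphi_j$ \emph{efficient at $P$} if $\limsup_n\E_P\varphi_j\le\alpha$ and its power tends to the Neyman--Pearson bound $\Phi(\sigma_j-z_\alpha)$, where $z_\alpha=\Phi^{-1}(1-\alpha)$. The one-sided tests based on $U(\theta_j)-U(1)$ are efficient at every such $P$.

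Let $P_0$ be the law with $\lambda^{01}=\one_{(0,1]}$, $\lambda^{02}=0$ and $\lambda^{12}=\one_{(1,3]}$.

\begin{thm}\label{thm:nogo}
\begin{enumerate}
\item[(a)] Let $\mathcal P$ contain all illness-death laws with intensities. For every $n$ and arbitrary tests,
\[
\alpha_n^*(\mathcal P)\ge\E_{P_0}\max_j\varphi_j .
\]
If the tests are efficient at $P_0$, then, with $B$ a standard Brownian motion,
\[
\liminf_n\alpha_n^*(\mathcal P)\ge\PP\Bigl[\max_jB(\sigma_j^2)/\sigma_j>z_\alpha\Bigr].
\]
For suitable dates, the right-hand side is arbitrarily close to $1-(1-\alpha)^m$.
\item[(b)] Let $\mathcal P$ contain only the laws with intensities at most $2$, and let the dates be $2$ and $3$. If both tests are efficient at all Markov laws of the above kind, then $\liminf_n\alpha_n^*(\mathcal P)>\alpha$.
\end{enumerate}
\end{thm}

Thus a uniformly valid test must withstand an investigator who knows the future of the patients already recruited. This is the worst case against which \cite{Magirr16} protects, and Theorem \ref{thm:nogo} shows that an adjustment of that kind is unavoidable. The proof hides the future in the fine digits of the progression time, an idea taken from the hardness theorem of Shah and Peters \cite{SP20}.

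\section{Discussion}
The Markov assumption in \cite{Danzer23} can be dropped. Refining the strata gives asymptotically valid adaptive tests for every multi-state process with intensities. By Corollary \ref{cor:markov}, the local power calculations of \cite{Danzer23} remain correct in Markov models. The price is that convergence is not uniform over all laws, and no efficient method avoids this price.

Some limits should be stated. The null hypothesis concerns the law of the whole record, so we do not test marginal hypotheses. Interim decisions may use everything in the record, but not prognostic information that is left out of it. We have treated the unweighted first-event statistics of the main text of \cite{Danzer23}. We do not know whether the logarithms in our bounds are needed, and the lower bound of Theorem \ref{thm:rate} concerns the approximation of $u$ rather than the type I error. Finally, we have not run simulations, and the choice of the grid at realistic sample sizes remains to be studied.

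\section*{Appendix}
\subsection*{A.1 Proofs of the main results}
For the finite-sample bounds we condition on $\eta$, so that the $r_a$ are deterministic. We use two standard facts.

First, let $A$ be the compensator, in some filtration, of a counting process $N$ with at most one jump, and suppose that $A$ is continuous. Then $(1-N)e^A$ is a nonnegative local martingale. Stopping it when $A$ reaches $x$ gives
\begin{equation}\label{eq:tail}
\PP[A(L)>x]\le e^{-x}.
\end{equation}

Second, martingale differences $x_i$ in $\mathbb R^q$ satisfy $\E\|\sum_ix_i\|_r^2\le(r-1)\sum_i\E\|x_i\|_r^2$ for $r\ge2$ \cite[Section 2]{Pinelis94}. For $q\ge3$, the choice $r=2\log q$ gives Nemirovski's inequality
\begin{equation}\label{eq:nem}
\E\Bigl\|\sum_ix_i\Bigr\|_\infty^2\le2e\log q\,\sum_i\E\|x_i\|_\infty^2 .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $B_a$ be right-continuous processes, determined by $W_a$, that vanish on $(-\infty,0]$ and have total variation $\|B_a\|$. Let $\delta_1,\dots,\delta_n\in[-1,1]$ be martingale differences conditionally on $\eta$ and all records. Then
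\[
\E\sup_{t\le L}\Bigl|\sum_a\delta_aB_a(t-r_a)\Bigr|\le C\Bigl(\sum_a\E\|B_a\|^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Condition on $\eta$ and all records. Let $w(t)$ be the sum over $a$ of $\|B_a\|$ times the variation of $B_a$ up to $t-r_a$. This function is nondecreasing, with values in $[0,\rho^2]$, where $\rho^2=\sum_a\|B_a\|^2$. Moreover,
\[
\sum_a\bigl(B_a(t-r_a)-B_a(t'-r_a)\bigr)^2\le|w(t)-w(t')|.
\]
By the Azuma--Hoeffding inequality, the process is sub-Gaussian for the semimetric $|w(t)-w(t')|^{1/2}$. It vanishes at $t=0$, and the packing numbers at scale $x$ are at most $1+\rho^2/x^2$. Dudley's entropy bound \cite[Corollary 2.2.8]{vdVW96} bounds the expected supremum by
\[
C\int_0^\rho\sqrt{\log(1+\rho^2/x^2)}\,dx\le C\rho.
\]
Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Given $\eta$ and all records, $I_a$ is a function of $Z_1,\dots,Z_{a-1}$. The second bound is therefore Lemma \ref{lem:chain} with $\delta_a=I_a\zeta_a$ and $B_a=\int_0^\cdot(\lambda_a-\bar\lambda_{S_a})\,ds$. For the first bound, put $Q\coloneqq\sqrt n(\bar u-U)$.

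\emph{Step 1: order of enrolment.} Append $n$ further independent candidates with $I_a=1$ and $r_a=\infty$. They do not affect $Q$. Let $\mathcal D_a$ be generated by $\eta$ and the complete data of candidates $1,\dots,a$. For $i\le n+1$, let $a(i)$ be the $i$th enrolled candidate, appending one more candidate if needed. Since $\{a(i)=a\}\in\mathcal D_{a-1}$, the pair $(Z_{a(i)},W_{a(i)})$ has the original law and is independent of $\mathcal E_{i-1}\coloneqq\mathcal D_{a(i)-1}$. This pair is $\mathcal E_i$-measurable, while $R_i\coloneqq r_{a(i)}$ is $\mathcal E_{i-1}$-measurable.

For the rest of the proof, $i,j\le n$ index the enrolled patients. Their data are i.i.d., and $R_1\le\dots\le R_n$.

\emph{Step 2: decomposition.} For $k\ge1$ put $Y_i^k\coloneqq\one_{\{S_i=k\}}$ and
\[
y_i^k\coloneqq\sum_{j\le i}Y_j^k,\qquad D_i^k\coloneqq\sum_{j\le i}\zeta_jY_j^k,\qquad dG_i^k\coloneqq\sum_{j\le i}Y_j^k\,d\bar M_j .
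\]
At calendar time $t$, the patients whose follow-up has reached trial time $s$ are exactly those with
\[
i\le\nu=\nu(t,s)\coloneqq\#\{j:R_j+s\le t\}.
\]
Within a stratum, the log-rank weights sum to zero and $\bar\lambda$ is the same for all patients. We may thus replace $N$ by $\bar M$ in \eqref{eq:U}, which gives
\begin{equation}\label{eq:Q}
Q(t)=\sum_k\int_0^L\frac{D_\nu^k}{y_\nu^k}\,dG_\nu^k .
\end{equation}
Telescoping in the patient index yields $Q(t)=\sum_iq_i(t-R_i)$, where $q_i(x)=0$ for $x\le0$ and otherwise
\begin{equation}\label{eq:q}
q_i(x)\coloneqq\sum_k\int_0^xY_i^k\Bigl[\frac{D_i^k}{y_i^k}\,d\bar M_i+\frac1{y_i^k}\Bigl(\zeta_i-\frac{D_{i-1}^k}{y_{i-1}^k}\Bigr)dG_{i-1}^k\Bigr].
\end{equation}
The process $q_i$ is a function of the data of patients $1,\dots,i$. It does not involve the entry times.

\emph{Step 3: size of $q_i$ and of its conditional mean.} Consider the trial-time filtration generated by all $Z_j$ and by the filtrations $(\mathcal H_s)$ of all patients. In it, the $\bar M_j$ are orthogonal martingales with $\langle\bar M_j\rangle=\bar A_j$, so $q_i$ is a martingale. Given the records, $D_i^k$ has second moment at most $y_i^k/4$. Also $|\zeta_i-D_{i-1}^k/y_{i-1}^k|\le1$. By exchangeability,
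\[
\E[Y_i^k/y_i^k]=\PP[y_i^k\ge1]/i\le\min\{1,n\pi_k\}/i .
\]
Hence $\E\langle q_i\rangle(L)\le5\kappa/(4i)$, and Doob's inequality gives
\begin{equation}\label{eq:qsize}
\E\sup_xq_i(x)^2\le5\kappa/i .
\end{equation}

Given $\mathcal E_{i-1}$ and $Z_i$, the first term of \eqref{eq:q} is the integral of a bounded predictable process with respect to $\bar M_i$, so it has mean zero. In the second term, $y_i^k=y_{i-1}^k+1$ whenever $Y_i^k=1$, and $\E[\zeta_iY_i^k]=0$. Therefore, for every $\mathcal E_{i-1}$-measurable $x$,
\[
\E[q_i(x)\mid\mathcal E_{i-1}]=e_i(x)\coloneqq-\sum_k\int_0^x\frac{\pi_kD_{i-1}^k}{y_{i-1}^k(y_{i-1}^k+1)}\,dG_{i-1}^k .
\]
The process $e_i$ is again a trial-time martingale, and the $G_{i-1}^k$ are orthogonal for different $k$. For $y\sim\mathrm{Bin}(i-1,\pi)$,
\[
\pi^2\,\E\frac{\one_{\{y\ge1\}}}{(y+1)^2}\le2\pi^2\,\E\frac{\one_{\{y\ge1\}}}{(y+1)(y+2)}=\frac{2\,\PP[\mathrm{Bin}(i+1,\pi)\ge3]}{i(i+1)}\le\frac{2\min\{1,n\pi\}}{i^2}.
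\]
Using the second moment of $D_{i-1}^k$ once more, we get $\E\langle e_i\rangle(L)\le\kappa/(2i^2)$. Thus
\begin{equation}\label{eq:esize}
\E\sup_xe_i(x)^2\le2\kappa/i^2 .
\end{equation}

\emph{Step 4: a calendar grid.} The function $F\coloneqq\E N=\E\bar A$ is continuous and at most $1$. So $\mu(t)\coloneqq\sum_{a\le n}F(t-r_a)$ is continuous, nondecreasing and at most $n$. Choose deterministic points $0=t_0\le\dots\le t_{n^4}=L$ with $\mu(t_\ell)-\mu(t_{\ell-1})\le n^{-3}$.

The vectors $\bigl((q_i-e_i)(t_\ell-R_i)\bigr)_\ell$ are martingale differences for $(\mathcal E_i)$. By \eqref{eq:nem}, \eqref{eq:qsize} and \eqref{eq:esize},
\begin{equation}\label{eq:grid}
\E\max_\ell|Q(t_\ell)|\le C\Bigl(\log n\sum_{i=1}^n\frac\kappa i\Bigr)^{1/2}+\sum_{i=1}^n\frac{\sqrt{2\kappa}}i\le C\sqrt\kappa\log n .
\end{equation}

\emph{Step 5: between grid points.} Define the deterministic sets $\mathcal I_\ell$ and the variables $X_{i\ell}$ by
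\[
\mathcal I_\ell\coloneqq(0,L]\cap\bigcup_{a\le n}(t_{\ell-1}-r_a,\,t_\ell-r_a],\qquad X_{i\ell}\coloneqq\int_{\mathcal I_\ell}d(N_i+\bar A_i).
\]
The $X_{i\ell}$ are independent in $i$, and $\E X_{i\ell}\le2n^{-3}$.

Let $t\in[t_{\ell-1},t_\ell]$. For $s\notin\mathcal I_\ell$ we have $\nu(t,s)=\nu(t_{\ell-1},s)$. In \eqref{eq:Q}, each $d\bar M_i$ carries a weight of modulus at most $1$. Hence $|Q(t)-Q(t_{\ell-1})|\le2\sum_iX_{i\ell}$.

With $X^*\coloneqq1+\max_i\bar A_i(L)$, we have
\[
\Bigl(\sum_iX_{i\ell}\Bigr)^2\le X^*\sum_iX_{i\ell}+\sum_{i\ne j}X_{i\ell}X_{j\ell}.
\]
It follows that
\[
\max_\ell\sum_iX_{i\ell}\le X^*+\Bigl(\sum_\ell\sum_{i\ne j}X_{i\ell}X_{j\ell}\Bigr)^{1/2}.
\]
The double sum has expectation at most $n^4\cdot n^2\cdot4n^{-6}=4$. By \eqref{eq:tail}, $\E X^*\le2+\log n$. Together with \eqref{eq:grid}, this proves $\E\sup_t|Q(t)|\le C(1+\sqrt\kappa)\log n$.
\end{proof}

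\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Admissibility.} Let $\mathcal H_s$ be generated by the $\Pi_j$ with $s_j\le s$ and by the paths of $N$ and $Y(\cdot+)$ up to $s$. Then $S$ is predictable. Let $s'<s$ with $s\in(s_j,s_{j+1}]$, and let $H\in\mathcal H_{s'}$. On $\{Y(s)=1\}$, the generating paths are constant before $s$. Since the partitions are nested, $H$ agrees on this event with a union of classes of $\Pi_j$. So $\E[\one_H\lambda(s)]=\E[\one_H\bar\lambda(s)]$ for almost every $s>s'$. Integrating over $s\in(s',s'']$ and using (I) gives $\E[\one_H(\bar M(s'')-\bar M(s'))]=0$.

\emph{Bound on $\kappa$.} Fix a stratum $k$. Let $H$ be the event that the patient ever belongs to it, and let $T'$ be the last time at which this is so. Nobody joins a stratum during its cell, so $\pi_k(s)=\PP[H,\,T'\ge s]$ on that cell. Consequently $\PP[H,\,\pi_k(T')\le x]\le x$. With $g(x)\coloneqq\min\{n,1/x\}$,
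\[
\int\bar\lambda_k\min\{1,n\pi_k\}\,ds=\E\int g(\pi_k)\one_{\{S=k\}}\,dN\le\E[\one_Hg(\pi_k(T'))]\le\int_0^1g(x)\,dx=1+\log n .
\]

\emph{Convergence.} Let $S^{(n)}$ be an exhaustive sequence and fix $s>0$. The $\sigma$-fields $\sigma(S^{(n)}(s))$ increase with $n$. Their limit contains $\{Y(s)=1\}$ and, on this event, the whole path of $W$ before $s$. The predictable variable $\lambda(s)=Y(s)\lambda(s)$ is therefore measurable for the limit, up to null sets.

For almost every $s$, L\'evy's upward theorem now gives $\E|\lambda(s)-\bar\lambda^{(n)}(s)|\to0$. These expectations are bounded by $2\E\lambda(s)$, whose integral is at most $2$. Hence $\int_0^L|\lambda-\bar\lambda^{(n)}|\,ds\to0$ in $L^1$. This variable is at most the sum of two compensators, so by \eqref{eq:tail} it is bounded in $L^4$. Thus $\varepsilon_n\to0$. As $\varepsilon_n$ and $\kappa_n$ do not depend on the design, Theorem \ref{thm:bound} finishes the proof.
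\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
The statistic $U^{\mathrm M}$ is \eqref{eq:U} with $S(s)=Y(s)(1+X(s-))$. Under the Markov property, $\lambda(s)=Y(s)\sum_{k\in E}\lambda^{X(s-)k}(s)$ is a function of $s$ and $S(s)$. So $S$ is admissible with $\mathcal H_s=\mathcal G_s$ and $\varepsilon=0$, and
\[
\kappa\le\sum_{j\notin E}\sum_{k\in E}\int_0^L\lambda^{jk}(s)\,ds.
\]
Apply Theorems \ref{thm:bound} and \ref{thm:main}. Convergence to zero in probability carries over to contiguous sequences.
\end{proof}

\subsection*{A.2 Proofs for adaptive designs}
\begin{proof}[Proof of Corollary \ref{cor:test}]
Event times have no atoms, so almost surely no two patients have events at the same calendar time. Hence the jumps of $\mathbf u$ have norm at most $\sqrt{d/n}$, and
\[
[u^{E_b},u^{E_c}](t)=\frac1n\sum_aI_a\zeta_a^2N_a^{bc}(t-r_a).
\]
Lemma \ref{lem:chain} with $\delta_a=I_a(\zeta_a^2-p(1-p))$ shows that $\sup_t|[\mathbf u](t)-\hat{\mathbf V}(t)|\to0$ in probability.

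Take any events $H_n\in\mathcal F_\sigma$ with $\inf_n\PP[H_n]>0$. Under $\PP[\,\cdot\mid H_n]$, the process
\[
t\mapsto\Gamma^{-1/2}\bigl(\mathbf u((t\vee\sigma)\wedge\tau)-\mathbf u(\sigma)\bigr)
\]
is a square-integrable martingale for $(\mathcal F_{t\vee\sigma})$. Its jumps are at most $\sqrt{d/(\gamma n)}$. By (D), its optional covariation at $t=L$ tends to the identity in probability. By Rebolledo's theorem \cite[Theorem II.5.1]{ABGK93}, these two properties imply that its value at $L$ converges in law to $\mathcal N(0,\mathbf 1_d)$. Since $\sup_t|\mathbf U(t)-\mathbf u(t)|\to0$ in probability, (D) shows that $\boldsymbol\xi$ has the same limit under $\PP[\,\cdot\mid H_n]$.

Suppose the first assertion failed. Along a subsequence, $\PP[\boldsymbol\xi\in H\mid\mathcal F_\sigma]$ would then stay a fixed distance above, or a fixed distance below, the stated limit on events of probability bounded away from zero. Taking these events as $H_n$ gives a contradiction. The assertion on $\hat p$ follows for each $x$, and then uniformly in $x$ by monotonicity. The law entered the argument only through the bounds of Theorem \ref{thm:bound}, which proves the last claim.
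\end{proof}

\begin{proof}[Verification of (D)]
Let $a\ne b$, and let $f$ and $g$ be bounded. By independence, the product of the martingales $\E[f(W_a)\mid\mathcal F_t]$ and $\E[g(W_b)\mid\mathcal F_t]$ is the martingale $\E[f(W_a)g(W_b)\mid\mathcal F_t]$. Optional stopping shows that $W_a$ and $W_b$ are conditionally independent given $\mathcal F_\sigma$.

Suppose that $\tau$ and all $I_a\one_{\{r_a\le\tau\}}$ are $\mathcal F_\sigma$-measurable. Then each entry of $\Delta\hat{\mathbf V}$ is an average of $n$ conditionally uncorrelated variables in $[0,1]$. Its conditional variance is at most $1/n$. In the event-driven case with $d=1$, $\Delta\hat V$ equals $p(1-p)/n$ times the chosen number of events whenever that number is reached.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alloc}]
Given $\eta$ and all records, the variables $I_a\zeta_a$ and $I_a(\zeta_a^2-p_a(1-p_a))$ are still martingale differences, so both applications of Lemma \ref{lem:chain} remain valid. In Step 1, use $\upsilon_a$ in place of $Z_a$. The enrolled records are again i.i.d., and
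\[
\sqrt n\bigl(\bar u(t)-U'(t)\bigr)=\sum_iq_i'(t-R_i),\qquad q_i'(x)\coloneqq\zeta_i\sum_k\int_0^x\frac{Y_i^k}{y_i^k}\,dG_i^k .
\]
The sum over $k$ is a trial-time martingale that depends only on the records. As in Step 3, $\E\sup_xq_i'(x)^2\le4\kappa/i$. The conditional mean given $\mathcal E_{i-1}$ vanishes, because $\E[\zeta_i\mid\mathcal E_{i-1},W_i]=0$. So Step 4 applies.

In Step 5, the weight of $d\bar M_j$ in stratum $k$ becomes $\sum_{j\le i\le\nu}\zeta_iY_i^k/y_i^k$. Its modulus is at most $1+\log n$, which multiplies the bound of that step by $1+\log n$. The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:test} need no change.
\end{proof}

\subsection*{A.3 Proofs of the lower bounds}
\begin{proof}[Proof of Example \ref{ex:fail}]
Nobody dies before time $1$ and nobody progresses after it. The state-stratified statistic therefore equals a history-stratified one with grid $\{0,1,3\}$. By Theorem \ref{thm:bound}, it is $\bar u+o_{\PP}(1)$.

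Let $V_a$ indicate progression by time $1/2$, and put $\Psi\coloneqq n^{-1/2}\sum_a\zeta_aV_a$. The rule selects date $3$ exactly when $\Psi<0$. The vector $(\Psi,\bar u(2),\bar u(3))$ is a normalised sum of i.i.d.\ terms and is asymptotically normal, with
\[
\operatorname{Cov}(\Psi,\bar u(t))=p(1-p)\,\E\Bigl[V\int_0^t(\lambda-\bar\lambda)\,ds\Bigr].
\]
This is zero for $t=2$ and positive for $t=3$. The test rejects for small values of the statistic. So the probability of selecting date $2$ and rejecting tends to $\alpha/2$, while that of selecting date $3$ and rejecting tends to a limit above $\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Upper bound.} Let $h=3/J$. In a stratum of patients who progressed in the same earlier cell, $|\lambda-\bar\lambda|\le h^\beta$. In the remaining stratum, the conditional probability of being in state $1$ is at most $Ch$. Hence $|\lambda-\bar\lambda|\le Ch$ there for a patient in state $0$. A patient in state $1$ stays in that stratum for a total time of at most $h$, with $|\lambda-\bar\lambda|\le2$. So $\varepsilon\le Ch^\beta$. At most $J$ strata are occupied at any time, so $\kappa\le6J$. Now apply Theorem \ref{thm:bound}.

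\emph{Lower bound.} We use a hypercube in the manner of Assouad; see \cite{Tsybakov09}. Let $h^{-1}=\lceil n^{1/(2\beta+1)}\rceil$ and $\psi(x)=\min\{x,1-x\}$. For $\omega\in\{-1,1\}^{1/h}$, take $\lambda^{01}=\one_{(0,1]}$, $\lambda^{02}=0$ and
\[
\lambda^{12}(s\mid v)=\one_{(1,2]}(s)\bigl(1+\omega_jh^\beta\psi(v/h-j)\bigr),\qquad v\in(jh,(j+1)h],\quad 0\le j<1/h,
\]
with no perturbation for $v>1$. These laws belong to $\mathcal P_\beta$. Write $u_\omega$ for the corresponding value of $u(3)$.

Draw $\omega$ uniformly. Given the data, let $\omega'$ be an independent draw from the posterior. Then
\[
2\,\E|\hat U-u_\omega|\ge\E|u_\omega-u_{\omega'}|=h^\beta n^{-1/2}\,\E\Bigl|\sum_a\zeta_ac_a\Bigr| .
\]
Here $c_a=0$ for a patient who does not progress. For a patient who progresses at $v_a$ in cell $j$, $c_a$ is the product of $\omega_j-\omega_j'$, $\psi(v_a/h-j)$ and the time at risk in $(1,2]$. We have $|c_a|\le1$, and $(c_a)$ is independent of $(Z_a)$. Comparing second and fourth moments given $(c_a)$ yields
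\[
\E\Bigl|\sum_a\zeta_ac_a\Bigr|\ge c\,\E\Bigl(\sum_ac_a^2\Bigr)^{1/2}\ge c\sqrt n\,\E c_1^2 .
\]
It remains to bound $\E c_1^2$ away from zero.

Let $H_j$ be the event that patient $1$ progresses in the middle half of cell $j$ and survives until time $2$. Then $\E c_1^2\ge\frac14\sum_j\PP[H_j,\,\omega_j\ne\omega_j']$. Fix the other coordinates of $\omega$, and let $f_\pm$ be the densities of the records for $\omega_j=\pm1$. The likelihood factorises over the cells, so the posterior probability of $\omega_j=1$ is $f_+/(f_++f_-)$. Therefore
\[
\PP[H_j,\,\omega_j\ne\omega_j']=\int_{H_j}\frac{f_+f_-}{f_++f_-}\ge\frac12\int_{H_j}\min\{f_+,f_-\}.
\]
A minimum of products is at least the product of the minima, so we may treat patient $1$ and the other patients separately. Patient $1$ contributes at least $e^{-5/2}h/2$.

Exponential laws with rates $1\pm x$ have Hellinger affinity $\sqrt{1-x^2}\ge1-x^2$, and censoring does not decrease it. So each other patient has affinity at least $1-h^{2\beta+1}/4\ge1-1/(4n)$. Jointly, their affinity is at least $3/4$. By Le Cam's inequality, the integral of the minimum of their joint densities is at least $(3/4)^2/2$. Summing over the $1/h$ cells bounds $\E c_1^2$ below by an absolute positive constant. Hence the average risk is at least $ch^\beta$.
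\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
\emph{Hidden labels.} Let $\lambda^{01}=\one_{(0,1]}$ and $\lambda^{02}=0$. Give each patient who progresses an independent label $V_a$, uniform on a finite set. Given the label, let the time of death exceed $1$ and have a density that depends only on the label. The law $P^*$ of the record, with the label unobserved, is Markovian.

Split $(0,1]$ into $q$ equal cells, and draw an independent uniform label $f(j)$ for each cell $j$. Let $P_f$ be the law in which a patient who progresses in cell $j$ receives the label $f(j)$. It has intensities, and under it all labels are known at time $1$. After averaging over $f$, the records and labels can be coupled with those under $P^*$ so that they agree unless two patients progress in the same cell. This has probability at most $n^2/q$.

Let $q\to\infty$ with $n$ fixed. If $\mathcal P$ contains all the $P_f$, then any rule that knows the labels is matched up to a vanishing error, and
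\begin{equation}\label{eq:labels}
\alpha_n^*(\mathcal P)\ge\E_{P^*}\max_j\E_{P^*}[\varphi_j\mid\mathcal F_1,(V_a)].
\end{equation}

\emph{Efficient tests.} At a Markov law $P$ as in the definition of efficiency, the likelihood ratio $\mathcal L_j$ at date $\theta_j$ satisfies
\[
\log\mathcal L_j=-u(\theta_j)-\sigma_j^2/2+o_{\PP}(1).
\]
Put $k_j\coloneqq\exp(z_\alpha\sigma_j-\sigma_j^2/2)$ and $\varphi_j^*\coloneqq\one_{\{\mathcal L_j>k_j\}}$. The size of $\varphi_j^*$ tends to $\alpha$ and its power to $\Phi(\sigma_j-z_\alpha)$. If $\varphi_j$ is efficient, the nonnegative variable $(\varphi_j^*-\varphi_j)(\mathcal L_j-k_j)$ therefore has expectation tending to zero. The limit law of $\mathcal L_j$ is continuous, so
\begin{equation}\label{eq:NP}
\E_P\bigl|\varphi_j-\one_{\{-u(\theta_j)>z_\alpha\sigma_j\}}\bigr|\to0 .
\end{equation}

\emph{Part (a).} Under $P_0$, write the time of death after progression as $1-\log\Upsilon_a$, with $\Upsilon_a$ uniform. As the label, take the dyadic interval of length $2^{-\ell}$ that contains $\Upsilon_a$. Then $P^*=P_0$. As $\ell\to\infty$, the conditioning $\sigma$-fields in \eqref{eq:labels} increase to one that determines all the data. Martingale convergence gives $\alpha_n^*(\mathcal P)\ge\E_{P_0}\max_j\varphi_j$.

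The vector $(-u(\theta_j))_j$ converges in law to $(B(\sigma_j^2))_j$, so the second claim follows from \eqref{eq:NP}. Finally, $\sigma_j^2$ is proportional to $1-e^{-(\theta_j-1)}$. The dates can thus be chosen so that all correlations $\sigma_i/\sigma_j$ with $i<j$ are arbitrarily small.

\emph{Part (b).} Take labels $V_a\in\{0,1\}$ and the hazard $\one_{(1,3]}+V_a\one_{(2,3]}$. Every $P_f$ then has intensities at most $2$. Select date $3$ exactly when $\sum_a\zeta_aV_a<0$, the sum running over the patients who progressed. By \eqref{eq:NP} under $P^*$, the calculation for Example \ref{ex:fail} applies with $u$ in place of $\bar u$. The limiting rejection probability exceeds $\alpha$, and \eqref{eq:labels} completes the proof.
\end{proof}

\end{document}
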